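\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{algorithm}[theorem]{Algorithm}

\title{Exact recovery of a noisy matrix at the optimal sampling density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe each entry of an $m\times n$ matrix $A$, $m\le n$, with probability $p$ and with independent noise of size $K_Z$. Tran and Vu showed that if $A$ has low rank $r$, small coherence $\mu_0$ and entries in $\eps_0\mathbb Z$, then it can be recovered exactly, whatever its condition number and spectral gaps. Their theorem needs a large leading singular value, a bound on the entries, polylogarithmic rank, and $pm\ge C\log^{10}n$.

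We remove these requirements. Let $\nu=\mu_0r$. Once $pm\ge C\nu\log n$, which is necessary even without noise, a polynomial time algorithm estimates every entry within $CK_Z\sqrt{\nu(\nu+\log n)/(pm)}$. This error is optimal for square matrices with $\nu\le\sqrt n$. We also prove that the threshold for exact recovery is $pm\asymp\nu(1+K_Z^2/\eps_0^2)\log n$. Our algorithm reaches this threshold up to an additive term $\nu^2K_Z^2/\eps_0^2$, in which any smaller power of $\nu$ would break the square root barrier for planted bipartite cliques. The main tool is a convex reweighting of very sparse random matrices which loses no logarithm.
\end{abstract}

\section{Introduction}

\subsection{Problem description}

Let $A\in\R^{m\times n}$ be unknown, let $Z$ be a noise matrix, and put $Y=A+Z$. A \emph{sample of density $p$} is a random set $\Omega\subset[m]\times[n]$ that contains each position independently with probability $p$. We see $\Omega$ and the matrix $Y_\Omega$, which agrees with $Y$ on $\Omega$ and vanishes elsewhere.

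Following \cite{BV,TV}, we say that $A$ has \emph{precision} $\eps_0$ if its entries lie in $\eps_0\mathbb Z$. Such a matrix is recovered exactly by rounding any estimate with entrywise error below $\eps_0/2$. We study both entrywise estimation and exact recovery.

\subsection{Parameters and notation}

\begin{itemize}
\item We assume $m\le n$ and put $N=m+n$. The compact SVD of $A$ is $U\Sigma V^T$ and its rank is $r$.
\item We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, $\|\cdot\|_{2,\infty}$ for the largest row length, and $\|\cdot\|_\infty$ for the largest absolute entry. The matrix $X_{>t}$ is the SVD of $X$ truncated to the singular values above $t$. A \emph{line} is a row or a column.
\item For $\nu\ge1$, we call $A$ \emph{$\nu$-incoherent} if $\|U\|_{2,\infty}^2\le\nu/m$ and $\|V\|_{2,\infty}^2\le\nu/n$. This forces $r\le\nu$. With the usual coherence parameter $\mu_0$, one can take $\nu=\mu_0r$. We abbreviate $\ell:=\nu/m$.
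\item $C$ and $c$ are positive universal constants, which may vary between occurrences.
\end{itemize}

\subsection{A summary of existing results}

\noindent\textit{Without noise.} Cand\`es and Tao \cite{CT} proved that $p$ must be at least of order $\ell\log N$. Chen \cite{Chen} and Ding and Chen \cite{DC} showed that nuclear norm minimization comes within a logarithmic factor of this. The factor was recently removed by Hariri \cite{Har} and by Yan et al.\ \cite{Yan}; the latter name noisy observations as a next step. Cai, Lu and You \cite{CLY} reach $p\ge C\ell\log N\log(2\nu\kappa)$ with a nonconvex method, where $\kappa$ is the condition number.

\medskip\noindent\textit{With noise.} The entrywise bounds of Abbe, Fan, Wang and Zhong \cite{AFWZ} and of Chen, Chi, Fan, Ma and Yan \cite{CCFMY} involve powers of $\kappa$, and they need the least nonzero singular value to dominate the noise. Bhardwaj and Vu \cite{BV} assume spectral gaps instead. The closest result to ours is that of Tran and Vu \cite{TV}, which assumes neither. Suppose $\|A\|_\infty\le K_A$ and $|Z_{ij}|\le K_Z$, put $K=K_A+K_Z$, and let $r\le r_{\max}\le\log^2N$. They recover $A$ by a truncated SVD if $\|A\|\ge100rK\sqrt{r_{\max}N/p}$ and
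\begin{equation}\label{eq:TV}
p\ge\frac Cm\max\Big\{\log^{10}N,\ \frac{K^2}{\eps_0^2}\,r^3\big(\log^6N+\mu_0^2\log^4N\big)\Big\}.
\end{equation}
A variant allows larger ranks at the price of higher powers of $r$. The bound \eqref{eq:TV} grows like $K_A^2/\eps_0^2$ even when there is no noise.

\medskip\noindent\textbf{Question 1.} \textit{What density does exact recovery from noisy entries require, if nothing is assumed about the singular values or the size of $A$?}

\subsection{New results: an answer to Question 1}

\subsubsection{The setting}

\begin{setting}\label{set}
The matrix $A$ is fixed and $\nu$-incoherent. The entries of $Z$ are independent of each other and of $\Omega$. Each of them is either centered with $|Z_{ij}|\le K_Z$, or symmetric with $\E\exp(Z_{ij}^2/K_Z^2)\le e$. The numbers $p$, $\nu$ and $K_Z>0$ are known.
\end{setting}

The first alternative is the noise model of \cite{TV}, and the second covers Gaussian noise. When we speak of polynomial time, we treat SVDs and convex programs of polynomial size as solved exactly.

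\subsubsection{The algorithm and the theorems}

The subroutines below are specified in Section \ref{sec:guar}.

\begin{algorithm}[Refine, regress and round]\label{alg}\
\begin{enumerate}
\item \emph{Coarse estimate:} Form two independent samples $\Omega_1,\Omega_2\subset\Omega$ of density $p/2$. Compute an estimate $X$ from $\Omega_1$ by repeatedly halving the error (Theorem \ref{thm:coarse}).
\item \emph{Correction:} Let $B=X+(2/p)(Y-X)_{\Omega_2}$.
\item \emph{Regression:} For each line, repeat steps 1 and 2 with that line deleted. Extract a subspace from the result and fit the line to it by Huber regression.
\item \emph{Low-rank approximation:} Find a matrix close to $B$ and to all the fitted lines. Truncate its SVD to obtain $\hat A$.
\item \emph{Rounding:} Round the entries of $\hat A$ to $\eps_0\mathbb Z$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
In Setting \ref{set}, suppose $p\ge C\nu\log N/m$. Algorithm \ref{alg} runs in polynomial time, and with probability $1-O(N^{-2})$,
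\begin{equation}\label{eq:err}
\|\hat A-A\|_\infty\le CK_Z\sqrt{\frac{\nu(\nu+\log N)}{pm}}.
\end{equation}
In particular, a matrix of precision $\eps_0$ is recovered exactly with this probability if
\begin{equation}\label{eq:dens}
p\ge\frac{C\nu}m\Big(\log N+\frac{K_Z^2}{\eps_0^2}(\nu+\log N)\Big).
\end{equation}
\end{theorem}

This algorithm is much slower than that of \cite{TV}. If one accepts $K$ in place of $K_Z$, a single truncated SVD is enough.

\begin{theorem}\label{thm:fast}
In Setting \ref{set}, suppose $|A_{ij}|+|Z_{ij}|\le K$ for all $i,j$, and $p\ge C\nu\log N/m$. Let $\lambda=C'K\sqrt{n(\nu+\log N)/(\nu p)}$ for a large constant $C'$. With probability $1-O(N^{-2})$, the matrix $\hat A=(p^{-1}Y_\Omega)_{>2\lambda}$ satisfies \eqref{eq:err} with $K$ in place of $K_Z$.
\end{theorem}

If running time is ignored, the term $\nu^2$ in \eqref{eq:dens} can be dropped.

\begin{theorem}\label{thm:threshold}
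In Setting \ref{set}, there is an estimator which recovers any matrix of precision $\eps_0$ with probability $1-O(N^{-2})$, provided
\begin{equation}\label{eq:thr}
p\ge\frac{C\nu}m\Big(1+\frac{K_Z^2}{\eps_0^2}\Big)\log N.
\end{equation}
\end{theorem}

Both \eqref{eq:thr} and \eqref{eq:err} have matching lower bounds.

\begin{theorem}\label{thm:lower}
Let $n\ge2$, $1\le\nu\le m$ and $p\le1/2$. For every estimator, each of the following holds on some instance of Setting \ref{set} with bounded noise.
\begin{enumerate}
\item[(a)] If $p\le\frac{\nu}{80m}(1+K_Z^2/\eps_0^2)\log n$, then $A$ has precision $\eps_0$ and is recovered with probability at most $e^{-\sqrt n/4}$.
\item[(b)] If $m=n$, $\nu\le\sqrt n$ and $p\ge\nu\log n/n$, then with probability at least $1/8$ the entrywise error is at least $cK_Z\sqrt{\nu(\nu+\log n)/(pn)}$.
\end{enumerate}
\end{theorem}

\subsubsection{Remarks}

\begin{remark}[Density bound]
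For bounded $\nu$ and $K/\eps_0$, the number of samples falls from $N\log^{10}N$ in \eqref{eq:TV} to $N\log N$. The large signal assumption is gone, and $K_A$ does not occur in \eqref{eq:dens}. The polynomial time condition \eqref{eq:dens} agrees with the threshold \eqref{eq:thr}, up to a constant, whenever $\nu\min\{1,K_Z^2/\eps_0^2\}=O(\log N)$. Exact recovery needs no knowledge of $r$ or $\mu_0$, since one can run the algorithm with the largest $\nu$ allowed by \eqref{eq:dens}.
\end{remark}

\begin{remark}[The term $\nu^2$]
By Theorem \ref{thm:lower}(b), this term cannot be removed from the entrywise guarantee. For efficient exact recovery we have only conditional evidence. Let $m=n$ and $p=1$, let $A$ be the indicator of a $k\times k$ block, and let $Z$ consist of random signs outside the block. This is the planted bipartite clique problem, with $\nu=n/k$, and \eqref{eq:dens} holds for $k\ge C\sqrt n$. Replacing $\nu^2$ by $\nu^{2-\delta}$ would solve it in polynomial time for some $k=n^{1/2-\delta'}$, which is conjectured to be impossible. Chen \cite{Chen} gave a similar argument for matrix decomposition.
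\end{remark}

\begin{remark}[What remains open]
We do not determine the best entrywise error when $\nu\gg\sqrt n$ or $m\ll n$. The threshold \eqref{eq:thr} is sharp in these ranges too.
\end{remark}

\noindent\textbf{Structure of the paper.} Section \ref{sec:guar} reduces Theorem \ref{thm:main} to a result on deterministic noise, Theorem \ref{thm:coarse}, and proves Theorem \ref{thm:fast}. Section \ref{sec:sparse} develops the reweighting method, which Section \ref{sec:iter} uses to prove Theorem \ref{thm:coarse}. Section \ref{sec:limits} proves Theorems \ref{thm:threshold} and \ref{thm:lower}. Three technical lemmas are proved in the appendix.

\section{Proof of the recovery guarantees}\label{sec:guar}

\subsection{Proof sketch}

As in \cite{CLY}, we track four errors at once, through the norm
\[
\|M\|_\sharp:=\max\big\{\|M\|,\ \ell^{-1/2}\|M\|_{2,\infty},\ \ell^{-1/2}\|M^T\|_{2,\infty},\ \ell^{-1}\|M\|_\infty\big\}.
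\]
Most of the work goes into the next theorem.

\begin{theorem}\label{thm:coarse}
Let $A$ be $\nu$-incoherent and let $Z$ be a fixed matrix with $\|Z\|_\sharp\le\zeta$, where $\zeta>0$ is known. If $p\ge C\ell\log N$, one can compute from $Y_\Omega$, in polynomial time, a matrix $X$ such that $\|X-A\|_\sharp\le C\zeta$ with probability $1-O(N^{-3})$.
\end{theorem}

After this step the residual $Y-X$ is as small as the noise, so step 2 is accurate in the operator norm. Three lemmas convert this into entrywise accuracy. All the computations in them take polynomial time.

\begin{lemma}[Subspace]\label{lem:sub}
Given $B$, $\lambda$ and $h$ with $\|B-A\|\le\lambda$ and $\|V\|_{2,\infty}^2\le h$, one can compute an orthogonal projection $Q$ with $\max_jQ_{jj}\le2h$ and $\|A(I-Q)\|\le3\lambda$. Each row of $A$ is then within $3\lambda\|U\|_{2,\infty}$ of the range of $Q$.
\end{lemma}

\begin{lemma}[Regression]\label{lem:huber}
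Let $Q$ be a known orthogonal projection on $\R^n$ with $\max_jQ_{jj}\le h$, and let $\|(I-Q)a\|\le\rho$ for a known $\rho>0$. Let the coordinates of $z$ be noise variables as in Setting \ref{set}; we also allow $z=0$ with $K_Z=0$. Suppose $1\le u\le cp/h$. From a sample of density $p$ of the coordinates of $a+z$, one can compute $\hat a$ such that, with probability at least $1-2ne^{-u}$,
\[
\|\hat a-a\|\le C_1\big(\rho+K_Z\sqrt{(hn+u)/p}\big),
\]
where $C_1$ is a universal constant.
\end{lemma}

\begin{lemma}[Gluing]\label{lem:glue}
Let $\|U\|_{2,\infty}\le\alpha$ and $\|V\|_{2,\infty}\le\beta$. Suppose we know $\alpha,\beta,\lambda>0$, a matrix within $\lambda$ of $A$ in operator norm, a vector within $\alpha\lambda$ of each row, and a vector within $\beta\lambda$ of each column. Then one can compute $\hat A$ such that $H=\hat A-A$ satisfies
\[
\|H\|\le6\lambda,\quad\|H\|_{2,\infty}\le10\alpha\lambda,\quad\|H^T\|_{2,\infty}\le10\beta\lambda,\quad\|H\|_\infty\le18\alpha\beta\lambda.
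\]
\end{lemma}

\subsection{Standard tools}

Since $C\ell\log N\le p\le1$, we may assume in all upper bounds that $\ell\log N$ is small and $N$ is large.

A sample of density $p$ yields independent samples of any densities with sum at most $p$. To get them, thin it to the density of their union, and draw the membership pattern of each remaining position from its conditional law. These samples may overlap, and then share noise. For this reason we split samples only after conditioning on $Z$.

We use the following known inequalities.
\begin{itemize}
\item[(T1)] \cite{Tropp} For independent symmetric matrices, $\E\tr\exp(\sum S_k)\le\tr\exp(\sum\log\E e^{S_k})$. We also use the matrix Bernstein and Chernoff inequalities from that paper.
\item[(T2)] \cite{BvH} Let an $m\times n$ matrix have independent centered entries bounded by $L$, whose variances sum to at most $s^2$ along each line. With probability $1-N^{-10}$ its norm is at most $C(s+L\sqrt{\log N})$.
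\item[(T3)] (Talagrand's inequality \cite[Chapter 12]{BLM}) Let $\xi$ be a sum of independent centered vectors of length at most $L$, and let $\Gamma$ be its covariance. With probability $1-e^{-u}$, $\|\xi\|\le C(\sqrt{\tr\Gamma}+\sqrt{u\|\Gamma\|}+uL)$.
\item[(T4)] (Talagrand's comparison theorem \cite[Section 8.6]{Ver}) Suppose $\E e^{\langle\xi,a\rangle}\le e^{C\|a\|^2}$ for all $a$. Let $\mathcal T$ be a bounded set and $\gamma$ a standard Gaussian vector. With probability $1-2e^{-u}$,
\[
\sup_{t\in\mathcal T}|\langle\xi,t\rangle|\le C'\Big(\E\sup_{t\in\mathcal T}\langle\gamma,t\rangle+\sqrt u\,\sup_{t\in\mathcal T}\|t\|\Big).
\]
\end{itemize}
In Setting \ref{set} we have $\E Z_{ij}^2\le K_Z^2$, and truncation at $CK_Z\sqrt{\log N}$ keeps the entries centered. So (T2) gives, with probability $1-O(N^{-10})$,
\begin{equation}\label{eq:Z}
\|Z\|_\infty\le CK_Z\sqrt{\log N},\qquad\|Z\|\le CK_Z\sqrt n.
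\end{equation}

\subsection{Proof of Theorem \ref{thm:main} using Theorem \ref{thm:coarse}}

Put $\lambda=K_Z\sqrt{n(\nu+\log N)/(\nu p)}$.

\emph{The operator norm.} Condition on a matrix $Z$ satisfying \eqref{eq:Z}. Then $\|Z\|_\sharp\le\zeta:=C\lambda\sqrt{p/\ell}$. By Theorem \ref{thm:coarse}, $\Delta=Y-X$ satisfies $\|\Delta\|_\sharp\le C\zeta$. We have $B-A=Z+((2/p)\Delta_{\Omega_2}-\Delta)$, and $\Omega_2$ is independent of $\Delta$. By (T2), with probability $1-O(N^{-3})$ overall,
\begin{equation}\label{eq:op}
\|B-A\|\le CK_Z\sqrt n+C\zeta\sqrt{\ell/p}+C\zeta\ell\sqrt{\log N}/p\le C\lambda.
\end{equation}

\emph{The lines.} Let $A'$ and $U'$ be $A$ and $U$ with row $i$ deleted. Since $U'^TU'\succeq I/2$, the matrix $A'$ is $2\nu$-incoherent and has the same row space as $A$. Also $e_i^TA=f^TA'$ for $f=U'(U'^TU')^{-1}U^Te_i$, and $\|f\|^2\le2\nu/m$.

Apply \eqref{eq:op} and Lemma \ref{lem:sub} to $A'$. We get a projection $Q$ with $Q_{jj}\le2\nu/n$ and
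\[
\|e_i^TA(I-Q)\|\le\|f\|\,\|A'(I-Q)\|\le C\lambda\sqrt{\nu/m}.
\]
It is independent of the sample and the noise in row $i$. Note that $K_Z\sqrt{(\nu+\log N)/p}=\lambda\sqrt{\nu/n}$. Hence Lemma \ref{lem:huber}, with $u=5\log N$, estimates row $i$ within $C\lambda\sqrt{\nu/m}$. The same argument, with $h=2\nu/m$, estimates each column within $C\lambda\sqrt{\nu/n}$. All $N$ estimates are accurate with probability $1-O(N^{-2})$.

\emph{The entries.} Lemma \ref{lem:glue} gives $\|\hat A-A\|_\infty\le C\lambda\nu/\sqrt{mn}$, which is \eqref{eq:err}. Under \eqref{eq:dens} this is less than $\eps_0/2$. \qed

\subsection{Proof of Theorem \ref{thm:fast}}

Like \cite{TV}, we expand in powers of the noise. We bound these powers by the leave-one-out method (see \cite{AFWZ}) rather than by counting walks.

Rescale so that $\lambda=1$. The entries of $E=p^{-1}Y_\Omega-A$ are independent and centered, have variance at most $K^2/p$, and are bounded by $2K/p$. By (T2) we may assume $\|E\|\le1/4$. Write $M_{\rm sym}=\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$, and put $\cA=A_{\rm sym}$, $\cE=E_{\rm sym}$ and $W=\diag(U,V)$. Let $\alpha_v=\sqrt{\nu/m}$ for $v\le m$ and $\alpha_v=\sqrt{\nu/n}$ for $v>m$. We claim that with probability $1-O(N^{-2})$,
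\begin{equation}\label{eq:powers}
\|e_v^T\cE^aW\|\le\alpha_v\qquad\text{for all }v\in[N],\ a\ge0.
\end{equation}
This is clear for $a=0$ and for $a\ge\log N$. Suppose it holds up to exponent $a$. Let $x=\cE e_v$ and $\cE_v=\cE-xe_v^T-e_vx^T$, which is independent of $x$. Since $\cE_ve_v=0$, telescoping shows that outside row $v$ the matrix $(\cE^a-\cE_v^a)W$ agrees with
\[
\sum_{k<a}\cE_v^{a-1-k}x\,e_v^T\cE^kW,
\]
whose norm is at most $\alpha_v/3$. So $\cE_v^aW$ has norm at most $1$, and its rows other than $v$ have length at most $2\sqrt\ell$. These two properties depend only on $\cE_v$, and $x_v=0$. Conditionally on $\cE_v$, (T3) gives, with probability $1-N^{-4}$,
\[
\|x^T\cE_v^aW\|\le CK\big(\sqrt{(r+\log N)/p}+\sqrt\ell\,\log N/p\big)\le\tfrac12\sqrt{\nu/n}.
\]
Thus $\|e_v^T\cE^{a+1}W\|=\|x^T\cE^aW\|\le\alpha_v/2+\alpha_v/12$. A union bound over $v$ and $a<\log N$ proves \eqref{eq:powers}.

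Let $\cB=\cA+\cE$. Let $\Pi$ project onto its eigenvectors with eigenvalues outside $[-2,2]$, and let $\Theta$ be the pseudoinverse of $\cB\Pi=\hat A_{\rm sym}$. Iterating $\Pi=\cA\Theta+\cE\Pi\Theta$ gives $\Pi=\sum_{a\ge0}\cE^a\cA\Theta^{a+1}$. Therefore
\[
\hat A_{\rm sym}-\cA=\Pi\cB\Pi-\cA=(\cA\Theta\cA-\cA)+\sum_{a+k\ge1}\cE^a\,(\cA\Theta^{a+k+1}\cA)\,\cE^k.
\]
Substituting $\cA=\cB-\cE$ shows that the first bracket has norm at most $3$. As $\|\cA\Theta\|\le2$ and $\|\Theta\|\le1/2$, the other brackets have norm at most $2^{3-a-k}$. Each bracket is unchanged when multiplied by $WW^T$ on either side. By \eqref{eq:powers}, the $(v,w)$ entry of the whole expression is at most $C\alpha_v\alpha_w$ in absolute value. So $\|\hat A-A\|_\infty\le C\lambda\nu/\sqrt{mn}$. \qed

\section{Spectral approximation from a very sparse sample}\label{sec:sparse}

The proof of Theorem \ref{thm:coarse} halves the error $O(\log N)$ times, so each round can use only density $O(\ell)$. At that density the rescaled sample need not concentrate in operator norm. The next theorem shows that an approximation can still be found. It assumes nothing about the rank.

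\begin{theorem}\label{thm:sparse}
Let $b\ge1$ and $q=b^2\ell\le c/\log N$. Let $\Delta$ be a fixed matrix with $\|\Delta\|_\sharp\le\lambda$, for a known $\lambda$. From two independent samples of density $q$ of the entries of $\Delta$, one can compute in polynomial time a matrix $M$ such that $\|M-\Delta\|\le Cb^{-1/6}\lambda$ with probability at least $1-N^{-5}$.
\end{theorem}

Reweighting is known to restore concentration in sparse random graphs \cite{LLV}. Here the variances are arbitrary, apart from their sums along lines, and the mean is unknown. We choose the weights by a convex program built from a barrier function, in the spirit of \cite{BSS}.

Rescale so that $\lambda=b$, and assume $q\le1/2$. Let $G$ and $G'$ be the two sampled matrices divided by $q$. Write $G_v$ for line $v$ of $G$. The entries of $G$ are independent, and
\begin{equation}\label{eq:G}
\E G=\Delta,\qquad|G_{ij}|\le1,\qquad\E\|G_v\|^2\le1,\qquad\|\Delta_v\|^2\le q.
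\end{equation}

\subsection{The weights}

For $y\ge0$ define
\begin{equation}\label{eq:phi}
\varphi_0(y)=\min_{z\ge1,\ z>y}\big\{q^{-1}\log z-\log(1-y/z)\big\}.
\end{equation}
The minimum is attained at $\pi(y)=\max\{1,(1+q)y\}$, and
\[
\varphi_0'(y)=\frac1{\pi(y)-y}=\frac1{\max\{1-y,\,qy\}}\le\frac2q.
\]
Let $g(y)=(y\varphi_0'(y)-1)_+$, and define $\varphi$ by $\varphi(0)=0$ and $y\varphi'(y)=g(y)$. The function $g$ is continuous and nondecreasing. It vanishes on $[0,1/2]$ and is at least $1/(2q)$ on $[1,\infty)$. Moreover $0\le\varphi'\le\varphi_0'\le2+2g$.

Give each line $v$ a weight $D_v$, and collect the row and column weights in diagonal matrices $D_R$ and $D_C$. Put $\bar G=D_R^{-1/2}GD_C^{-1/2}$ and
\begin{equation}\label{eq:Phi}
\Phi(G)=\min\Big\{\sum_vD_v+\tr\varphi(\bar G^T\bar G)\ :\ D_v\ge1+\|G_v\|^2\text{ for all }v\Big\}.
\end{equation}
This program is strictly convex in the variables $\log D_v$. Indeed, the logarithm of the product of the $k$ largest singular values of $\bar G$ is convex in these variables, by the three lines theorem applied to the $k$th exterior power. Since $t\mapsto\varphi(e^{2t})$ is convex and nondecreasing, the trace term is convex by weak majorization.

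From now on the weights are the optimal ones. A weight can always be increased, so the partial derivatives of the objective are nonnegative. For a column $j$, this reads
\begin{equation}\label{eq:KKT}
g(\bar G^T\bar G)_{jj}\le D_j,
\end{equation}
and there is an analogous inequality for rows. These inequalities hold for every matrix $G$.

The weights depend on the whole matrix, but their moments behave like those of independent variables.

\begin{lemma}\label{lem:mom}
For every set $S$ of rows, $\E\exp\big(\frac18\sum_{i\in S}D_i\big)\le e^{3|S|}$. The same holds for columns.
\end{lemma}

\begin{proof}
We examine three ways of changing $G$. Note that deleting rows or raising weights does not increase any singular value of $\bar G$.

\emph{Deleting rows.} Let $G^S$ be $G$ without the rows in $S$. The remaining weights are feasible for $G^S$, so
\begin{equation}\label{eq:del}
\sum_{i\in S}D_i\le\Phi(G)-\Phi(G^S).
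\end{equation}

\emph{Adding a row.} Take any matrix with its optimal weights, and put
\[
H=\bar G^T\bar G,\qquad R=D_C^{-1/2}\varphi_0'(H)D_C^{-1/2}.
\]
Then $\|R\|\le2/q$, and $R_{jj}\le(2+2D_j)/D_j\le4$ by \eqref{eq:KKT}. Append a row $x$ with weight $t=1+\|x\|^2+2x^TRx$. This turns $H$ into $H^+=H+t^{-1}D_C^{-1/2}xx^TD_C^{-1/2}$. Since $(\pi(H)-H)^{-1}=\varphi_0'(H)$ and $x^TRx/t\le1/2$,
\[
\pi(H)-H^+\succ0,\qquad\det(\pi(H)-H^+)\ge\tfrac12\det(\pi(H)-H).
\]
Let $y_k$ and $y_k^+$ be the eigenvalues of $H$ and $H^+$ in decreasing order. By Lidskii's theorem, the vector $(\pi(y_k)-y_k^+)_k$ is majorized by the spectrum of $\pi(H)-H^+$. Its coordinates are therefore positive, and their product is at least $\det(\pi(H)-H^+)$. Taking $z=\pi(y_k)$ in the definition \eqref{eq:phi} of $\varphi_0(y_k^+)$, we obtain
\[
\sum_k\varphi_0(y_k^+)\le\sum_k\varphi_0(y_k)+\log2.
\]
The same inequality holds for $\varphi$, because $y_k^+\ge y_k$ and $\varphi'\le\varphi_0'$. Now raise each column weight by $x_j^2$ to restore feasibility. In total, $\Phi$ grows by at most $2+2\|x\|^2+2x^TRx$.

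If $x$ is a row of $G$ independent of $R$, then \eqref{eq:G} gives $\E x^TRx\le q\|R\|+\max_jR_{jj}\le6$. Adding the rows of $S$ one at a time, we conclude that
\begin{equation}\label{eq:add}
\E[\Phi(G)\mid G^S]\le\Phi(G^S)+16|S|.
\end{equation}

\emph{Changing an entry.} Move $G_{ij}$ by a distance $\delta$ within $[-1,1]$, and raise the weights of row $i$ and column $j$ by $2\delta$. The weights stay feasible. For each $z\ge1/2$, the matrix $G_{\rm sym}-z\diag(D_R,D_C)$ decreases in the semidefinite order. Its number of positive eigenvalues equals the number of singular values of $\bar G$ above $z$. Singular values below $1/2$ contribute nothing to \eqref{eq:Phi}, so the trace term does not increase. Hence $\Phi$ is $4$-Lipschitz in each entry.

Condition on $G^S$ and expose the other entries one at a time. The martingale difference $d_{ij}$ of $\Phi(G)$ is bounded by $8$ and has conditional variance at most $16\E G_{ij}^2$. Its conditional exponential moment thus satisfies $\E e^{d_{ij}/8}\le\exp(\E G_{ij}^2/4)$. With \eqref{eq:G} and \eqref{eq:add}, this gives
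\[
\E\exp\big((\Phi(G)-\Phi(G^S))/8\big)\le e^{2|S|+|S|/4}.
\]
The lemma follows from \eqref{eq:del}, and for columns by transposition.
\end{proof}

\subsection{Two bounds in fixed directions}

Let $E=G-\Delta$ and $W=\Delta/b$. Then $\|W\|\le1$, and the rows $w_i$ of $W$ satisfy $\|w_i\|^2\le\ell$.

\begin{lemma}\label{lem:dir}
With probability $1-CNe^{-c/\ell}$, we have $\|D_R^{1/2}W\|\le C$ and $\|W^TED_C^{-1/2}\|\le C$.
\end{lemma}

\begin{proof}
\emph{The first bound.} Let $\xi_i=\pm\sqrt{D_i}$, with independent fair signs. The inequality $D^k\le8^kk!\,e^{D/8}$ gives $\cosh(a\sqrt D)\le1+(e^{4a^2}-1)e^{D/8}$. Multiply over the rows, expand the product, and apply Lemma \ref{lem:mom} to each term. This yields
\[
\E e^{\langle\xi,a\rangle}\le\prod_i\big(1+e^3(e^{4a_i^2}-1)\big)\le\exp(4e^3\|a\|^2).
\]
Now $\|D_R^{1/2}W\|=\sup_{t\in\mathcal T}\langle\xi,t\rangle$, where $\mathcal T$ consists of the vectors $(y_i\langle w_i,x\rangle)_i$ with $\|x\|=\|y\|=1$. These vectors have length at most $\sqrt\ell$. The corresponding Gaussian supremum is $\|\sum\gamma_i^2w_iw_i^T\|^{1/2}$.

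For $s=1/(4\ell)$ we have $\log\E\exp(s\gamma_i^2w_iw_i^T)\preceq2sw_iw_i^T$. So (T1) gives $\E\|\sum\gamma_i^2w_iw_i^T\|\le2+4\ell\log N\le C$. The bound follows from (T4) with $u=1/\ell$.

\emph{The second bound.} For each column $E_j$ of $E$, put $z_j=W^TE_j$ and $y_j=z_j/\sqrt{1+\|E_j\|^2}$. The $y_j$ are independent, and $\sum_j\E z_jz_j^T\preceq W^TW\preceq I$. The constraint in \eqref{eq:Phi} gives $1+\|E_j\|^2\le2D_j$. It is therefore enough to bound $\|\sum y_jy_j^T\|$. We claim that for $s=c/\ell$ and every vector $x$,
\begin{equation}\label{eq:self}
\E\big[\langle y_j,x\rangle^2e^{s\|y_j\|^2}\big]\le Cv,\qquad\text{where }v=\E\langle z_j,x\rangle^2.
\end{equation}
Let $E_j'$ be an independent copy of $E_j$, and put $\tilde E=E_j-E_j'$ and $\tilde z=W^T\tilde E$. By Markov's inequality, with probability at least $1/4$ we have
\[
\|E_j'\|^2\le4,\qquad\|W^TE_j'\|^2\le4\ell,\qquad\langle W^TE_j',x\rangle^2\le4v.
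\]
This event is independent of $E_j$. On it, $\|\tilde E\|^2\le8(1+\|E_j\|^2)$, and so, with $0/0=0$,
\[
\|y_j\|^2\le16\|\tilde z\|^2/\|\tilde E\|^2+8\ell,\qquad\langle y_j,x\rangle^2\le2\langle\tilde z,x\rangle^2+8v.
\]
The left side of \eqref{eq:self} is thus at most $C\,\E[(\langle\tilde z,x\rangle^2+v)\exp(16s\|\tilde z\|^2/\|\tilde E\|^2)]$.

Given the absolute values of the coordinates of $\tilde E$, the vector $\tilde z$ is a Rademacher sum with second moment at most $\ell\|\tilde E\|^2$. By the Khintchine--Kahane inequality, the exponential has bounded conditional second moment if $c$ is small. The conditional fourth moment of $\langle\tilde z,x\rangle$ is at most three times the square of its conditional second moment. Cauchy--Schwarz and $\E\langle\tilde z,x\rangle^2=2v$ now give \eqref{eq:self}.

Since $e^{syy^T}\preceq I+se^{s\|y\|^2}yy^T$, we get $\log\E e^{sy_jy_j^T}\preceq Cs\,\E z_jz_j^T$. By (T1), $\|\sum y_jy_j^T\|\le C+1$ with probability at least $1-Ne^{-s}$.
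\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}

Assume the conclusions of Lemma \ref{lem:dir} for $G$ and for $G^T$. For any matrix $X$, write $\bar X=D_R^{-1/2}XD_C^{-1/2}$. Let $P$ and $Q$ project onto the left and right singular vectors of $\bar G$ with singular values above $1$. By \eqref{eq:KKT}, $P_{ii}\le2qD_i$ and $Q_{jj}\le2qD_j$.

Let $y$ be a unit vector with $Qy=0$, and let $w=D_C^{-1/2}y$. Then $\|w\|\le1$ and $\|\bar Gy\|\le1$, so
\[
\|\bar\Delta y\|^2\le\|\Delta w\|^2=\langle D_R^{1/2}\Delta w,\bar Gy\rangle-\langle w,\Delta^TED_C^{-1/2}y\rangle\le Cb.
\]
Together with the transposed bound, this gives $\|\bar\Delta-P\bar\Delta Q\|\le C\sqrt b$.

Now use the second sample. Given $G$, the matrix $P(\bar G'-\bar\Delta)Q$ is the sum of the independent centered terms $(G'_{ij}-\Delta_{ij})f_ih_j^T$, where $f_i=PD_R^{-1/2}e_i$ and $h_j=QD_C^{-1/2}e_j$. We have $\|f_i\|^2,\|h_j\|^2\le2q$, while $\sum f_if_i^T\preceq I$ and $\sum h_jh_j^T\preceq I$. By \eqref{eq:G}, the norm of each term and the matrix variance are both at most $2q$. Matrix Bernstein gives $\|P(\bar G'-\bar\Delta)Q\|\le1$ with probability $1-Ne^{-c/q}$. Hence $\|P\bar G'Q-\bar\Delta\|\le C\sqrt b$.

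Let $J_R$ and $J_C$ be the coordinate projections onto the rows and columns of weight at most $b^{1/3}$. Output
\[
M=J_RD_R^{1/2}\,P\bar G'Q\,D_C^{1/2}J_C.
\]
Then $\|M-J_R\Delta J_C\|\le Cb^{5/6}$. Also $\|(I-J_R)\Delta\|\le b^{-1/6}\|D_R^{1/2}\Delta\|\le Cb^{5/6}$, and likewise for the columns. So $\|M-\Delta\|\le Cb^{5/6}=Cb^{-1/6}\lambda$. The failure probability is at most $CNe^{-c/q}\le N^{-5}$. \qed

\section{Proof of Theorem \ref{thm:coarse}}\label{sec:iter}

\subsection{A starting point}

We use the following result from the preprint of Hariri \cite[Theorem 2.1, Lemma 2.2 and its proof]{Har}. Let $A$ be $\nu$-incoherent and $p\ge C\ell\log N$. Write $H^\perp=(I-UU^T)H(I-VV^T)$. With probability at least $1-N^{-3}$, every $H$ that vanishes on $\Omega$ satisfies
\[
\|A+H\|_*-\|A\|_*\ge\tfrac12\|H^\perp\|_*,\qquad\|H-H^\perp\|_F\le(2/p)\|H^\perp\|_F.
\]
A crude stability bound follows, as in \cite{CP}. Let $X_0$ have least nuclear norm among the matrices that agree with $Y$ on $\Omega$, and put $H=X_0-A-Z_\Omega$. Since $A+Z_\Omega$ is a competitor, $\|A+H\|_*\le\|A\|_*+2\|Z_\Omega\|_*$. Thus $\|H\|_F\le12\|Z_\Omega\|_*/p$. As $\|Z_\Omega\|_*\le m\|Z\|$ and $p\ge1/m$,
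\begin{equation}\label{eq:start}
\|X_0-A\|_F\le13N^2\|Z\|.
\end{equation}
In particular $\|X_0-A\|_\sharp\le13N^3\zeta$. This bound is our only use of \cite{Har}.

\subsection{The iteration}

With density $O(\ell)$ per round, a line is estimated well only with constant probability. We therefore let each line retry until it passes a test. The test reuses one large sample in all rounds. This is valid because the test reveals only $O(\log N)$ bits about each line, an idea taken from adaptive data analysis \cite{BH,Dw}.

Let $\eps=1/(288(2C_1+3))$, let $b$ be a constant that is large in terms of $\eps$, and put
\[
q=b^2\ell,\qquad T=\lceil5\log N\rceil,\qquad\lambda_t=2^{T-t}\zeta/\eps.
\]
Form the following independent samples, whose densities sum to at most $p$:
\begin{itemize}
\item three of density $p/4$, namely one for $X_0$, a \emph{row reference} and a \emph{column reference};
\item two of density $q$ for each of $T$ rounds;
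\item a \emph{row pool} and a \emph{column pool}, each consisting of $2T$ samples of density $q$.
\end{itemize}
Each row reads only its own positions in the row reference and the row pool, and moves through the pool at its own pace. The same goes for columns.

By \eqref{eq:start}, $\|X_0-A\|_\sharp\le\lambda_0$. Round $t$, for $0\le t<T$, starts from a matrix $X_t$ with $\|X_t-A\|_\sharp\le\lambda_t$. Put $\Delta=Y-X_t$, $\theta=2\eps\lambda_t$ and $\rho=4\theta\sqrt\ell$. Then $\zeta\le\eps\lambda_t$ and $\|\Delta\|_\sharp\le2\lambda_t$. We list the steps together with their intended outcomes. Steps 2 to 4 are also carried out for the columns.

\begin{enumerate}
\item Use Theorem \ref{thm:sparse} to find $M$ with $\|M-\Delta\|\le\eps\lambda_t$. Then $B=X_t+M$ satisfies $\|B-A\|\le\theta$.
\item Use Lemma \ref{lem:sub} to find $Q$ with
\begin{equation}\label{eq:Q}
\max_jQ_{jj}\le2\ell,\qquad\|(I-Q)Y_i\|\le(3\theta+\zeta)\sqrt\ell\le\rho\quad\text{for every row }Y_i.
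\end{equation}
\item For each row $i$, apply Lemma \ref{lem:huber} to the reference sample, with $a=Y_i$, $z=0$ and $u=2T+8\log N$. This gives $y_i^*$ with $\|y_i^*-Y_i\|\le C_1\rho$.
\item For each row $i$, take its next unused pool sample $\Lambda$ and form the \emph{candidate}
\[
y=Q\big((X_t)_i+q^{-1}(\Delta_\Lambda)_i\big).
\]
Accept it if $\|y-y_i^*\|\le(C_1+2)\rho$, and otherwise repeat. The accepted vector is within $(2C_1+3)\rho$ of row $i$ of $A$.
\item Apply Lemma \ref{lem:glue} to $B$ and the accepted vectors, with $\alpha=\beta=\sqrt\ell$ and $\lambda=4(2C_1+3)\theta$. The output $X_{t+1}$ satisfies $\|X_{t+1}-A\|_\sharp\le18\lambda=\lambda_{t+1}$.
\end{enumerate}
The run halts if a program is infeasible or a line exhausts its pool. If every step succeeds, then $\|X_T-A\|_\sharp\le\zeta/\eps$, as required.

\subsection{The probability of failure}

The starting point fails with probability at most $N^{-3}$. Steps 2 and 5 are deterministic, so any later first failure occurs in step 1, 3 or 4.

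\emph{Step 1.} Its two samples are independent of $X_t$. The total contribution is at most $TN^{-5}$.

\emph{Step 3.} Fix a row $i$ and a string $\omega\in\{0,1\}^{2T}$. Consider the modified run in which row $i$ accepts its $k$th candidate exactly when $\omega_k=1$. This run never needs $y_i^*$. Its projection $Q_t^\omega$ in round $t$ is therefore independent of row $i$ of the reference sample. By Lemma \ref{lem:huber}, the probability that $Q_t^\omega$ is defined and satisfies \eqref{eq:Q}, but yields an inaccurate $y_i^*$, is at most $2Ne^{-u}$.

The true run coincides with one of the modified runs. A union bound over lines, rounds and strings gives a contribution of at most $NT4^T\cdot2Ne^{-u}\le N^{-5}$.

\emph{Step 4.} Given the past, a candidate has mean $QY_i$. If no failure has occurred yet, its conditional variance is
\[
\E\|y-QY_i\|^2\le\frac{2\ell}q\|\Delta_i\|^2\le\frac{8\ell\lambda_t^2}{b^2}\le\frac{\rho^2}{100}.
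\]
A candidate with $\|y-QY_i\|\le\rho$ is accepted. So, before the first failure, each candidate is rejected with conditional probability at most $1/100$. A line can exhaust its pool only after at least $T$ rejections among $2T$ candidates. This has probability at most $\binom{2T}T100^{-T}\le25^{-T}$, and $N25^{-T}\le N^{-5}$. The theorem follows. \qed

\section{The threshold for exact recovery}\label{sec:limits}

\subsection{Proof of Theorem \ref{thm:threshold}}

We may assume $\eps_0=1$ and $K_Z\ge1$. Then \eqref{eq:thr} forces $K_Z\le\sqrt N$. By \eqref{eq:Z} and \eqref{eq:start}, $\|X_0-A\|_\infty\le N^4$ with probability $1-O(N^{-3})$.

The estimator minimizes $\|(A'-Y)_\Omega\|_F$ over the $\nu$-incoherent integer matrices $A'$ with $\|A'-X_0\|_\infty\le N^4$. On the event above, $A$ is one of these matrices. All of them then lie in the deterministic family $\mathcal F$ of $\nu$-incoherent integer matrices with $\|A'-A\|_\infty\le2N^4$. We count this family by means of sparse bases, an idea used for minrank in \cite{GRW}.

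\begin{lemma}
Let $s\ge1$. The number of $A'\in\mathcal F$ that differ from $A$ in exactly $s$ entries is zero if $\ell s<1$, and at most $N^{C\ell s}$ otherwise.
\end{lemma}

\begin{proof}
The \emph{cost} of a set of rows is the number of entries in these rows where $A'$ and $A$ differ. A \emph{row basis} of a matrix is a set of indices whose rows form a basis of its row space.

By the Cauchy--Binet formula, the numbers $\det(U_I)^2$ with $|I|=r$ define a distribution on the row bases of $A$. It includes row $i$ with probability $\|U^Te_i\|^2\le\ell$, so its expected cost is at most $\ell s$. By Carath\'eodory's theorem, some distribution on at most $m+1$ row bases has the same inclusion probabilities. This list of bases does not depend on $A'$, and it contains a basis $I_0$ of cost at most $\ell s$. The same averaging shows that $A'$ has a row basis of cost at most $\ell s$.

Let $I_1$ consist of the rows of cost zero in $I_0$, so that $|I_0\setminus I_1|\le\ell s$. Extend $I_1$ greedily, in order of increasing cost, to a row basis $I$ of $A'$. A greedy basis has minimal cost, so $I$ costs at most $\ell s$. Its rows of cost zero are independent rows of $A$, and hence number at most $r$. It follows that $|I\triangle I_0|\le3\ell s$. Choose column bases $J_0$ and $J$ in the same way.

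We have $A'=A'_{\cdot J}(A'_{IJ})^{-1}A'_{I\cdot}$. So $A'$ is determined by the choice of $I_0$ and $J_0$ from their lists, at most $6\ell s$ indices, and the positions and values of at most $2\ell s$ changed entries. For $\ell s\ge1$ this leaves at most $N^{C\ell s}$ possibilities. For $\ell s<1$ it gives $A'=A$, a contradiction.
\end{proof}

Let $H=A'-A$ have $s$ nonzero entries, each at least $1$ in absolute value. The matrix $A'$ fits the data as well as $A$ only if $\sum_\Omega(2H_{ij}Z_{ij}-H_{ij}^2)\ge0$. We have $\E e^{tZ_{ij}}\le e^{Ct^2K_Z^2}$ for all $t$. By the exponential Markov inequality with parameter $c/K_Z^2$, the probability of this event is at most
\[
\big(1-p+pe^{-c'/K_Z^2}\big)^s\le\exp(-c''ps/K_Z^2).
\]
If the constant in \eqref{eq:thr} is large, the union bound over $\mathcal F\setminus\{A\}$ is at most $\sum_{1/\ell\le s\le mn}N^{-10\ell s}\le N^{-8}$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

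(a) We add noise to the missed-line argument of \cite{CT,Har}. Fix a set $S$ of $\lceil m/\nu\rceil$ rows. Let $A=\eps_0\mathbf 1_Sy^T$, with $y$ uniform in $\{\pm1\}^n$. This matrix is $\nu$-incoherent. Put $L=\max\{\eps_0,K_Z/2\}$. In the rows of $S$, let $Y_{ij}\in\{\pm L\}$ have mean $A_{ij}$, and elsewhere let $Y_{ij}=0$. The noise is centered. It vanishes if $L=\eps_0$, and is bounded by $2L=K_Z$ otherwise.

Put $x=\eps_0/L$. The two possible laws of the data in a column have Hellinger affinity
\[
\big(1-p+p\sqrt{1-x^2}\big)^{|S|}\ge(1-px^2)^{|S|}\ge e^{-4px^2m/\nu}\ge n^{-1/4},
\]
where we used $x^2(1+K_Z^2/\eps_0^2)\le5$. The Bayes error for $y_j$ is at least a quarter of the squared affinity. The columns are independent, so the average probability of success is at most $(1-n^{-1/2}/4)^n\le e^{-\sqrt n/4}$.

\medskip
(b) Apply (a) with $\eps_0^2=K_Z^2\nu\log n/(80pn)$. An entrywise error below $\eps_0/2$ would give exact recovery, so we obtain the lower bound $cK_Z\sqrt{\nu\log n/(pn)}$. It remains to prove the bound $cK_Z\nu/\sqrt{pn}$. We use the second moment method for spiked matrices; see \cite{Banks}.

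Put $L=K_Z/2$ and $\theta=L/(4\sqrt{pn})$. Let $A=\theta uv^T$, where $u_1=\sqrt\nu$, $v_1=\pm\sqrt\nu$, and all other coordinates are independent fair signs. This matrix is $\nu$-incoherent, and $A_{11}=\pm\theta\nu$. Its other entries are at most $L$ in absolute value. At those positions let $Y_{ij}\in\{\pm L\}$ have mean $A_{ij}$, and let $Z_{11}=0$.

Let $P_\pm$ be the law of the data outside position $(1,1)$, given the sign of $v_1$. Let $P_0$ be the corresponding law for $A=0$. If $A'$ is an independent copy of $A$ with the same $v_1$, then
\[
1+\chi^2(P_\pm\,\|\,P_0)=\E\prod_{(i,j)\ne(1,1)}\Big(1+\frac{pA_{ij}A'_{ij}}{L^2}\Big)\le\E\exp\Big(\frac{\xi\xi'+\nu\xi+\nu\xi'}{16n}\Big),
\]
where $\xi$ and $\xi'$ are independent sums of $n-1$ fair signs. As $\nu^2\le n$, the numerator is at most $\xi^2+\xi'^2+n$. Also $\E e^{\xi^2/(16n)}\le(7/8)^{-1/2}$. So the right side is at most $\frac87e^{1/16}<\frac54$.

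Each of $P_\pm$ is therefore within $1/4$ of $P_0$ in total variation, and they are within $1/2$ of each other. With probability at least $1/2$, position $(1,1)$ is not observed. In that case any estimator gets the sign of $A_{11}$ wrong with average probability at least $1/4$, and then errs by at least $\theta\nu$. \qed

\appendix
\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:sub}]
Find $0\preceq S\preceq I$ with $\max_jS_{jj}\le h$ and $\|B(I-S)\|\le\lambda$. This semidefinite program is feasible, since $VV^T$ is a solution. Let $Q$ project onto the eigenvectors of $S$ with eigenvalue at least $1/2$. Then $Q\preceq2S$, and $I-Q=(I-S)S'$ for a matrix with $\|S'\|\le2$. So $\|B(I-Q)\|\le2\lambda$ and $\|A(I-Q)\|\le3\lambda$. The statement about rows follows from $A=UU^TA$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:huber}]
Put $s=\rho+K_Z\sqrt{(hn+u)/p}$ and $\tau=C_2(K_Z+s\sqrt h)$, where $C_2\ge6$ is chosen below. Let $\psi(t)$ be $t$ clipped to $[-\tau,\tau]$, and let $\Psi$ be the Huber loss, so that $\Psi'=\psi$. Let $\delta_j$ indicate that coordinate $j$ is observed. Define $\hat a$ as a minimizer, over the range of $Q$, of the convex function
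\[
F(x)=p^{-1}\sum_j\delta_j\Psi(a_j+z_j-x_j).
\]

Put $w=(I-Q)a$. The negative gradient at $Qa$ is $\xi=p^{-1}\sum\delta_j\psi(w_j+z_j)Qe_j$. Both kinds of noise satisfy $\E\psi(z_j)=0$. Since $\psi$ is $1$-Lipschitz, $\|\E\xi\|\le\rho$. The covariance of $\xi$ has trace at most $(h\rho^2+hnK_Z^2)/p$ and norm at most $(h\rho^2+K_Z^2)/p$. The centered summands have length at most $2\tau\sqrt h/p$, and $u\tau\sqrt h/p\le s$ if $c$ is small in terms of $C_2$. By (T3), $\|\xi\|\le C_3s$ with probability $1-e^{-u}$, where $C_3$ does not depend on $C_2$.

Let $J$ be the set of observed $j$ with $|w_j|\le\tau/4$ and $|z_j|\le\tau/4$. The indices with $|w_j|>\tau/4$ satisfy $\sum Q_{jj}\le16h\rho^2/\tau^2\le1/2$. Every other index belongs to $J$ independently with probability at least $p/2$. Matrix Chernoff gives $\sum_{j\in J}Qe_je_j^TQ\succeq pQ/8$ with probability at least $1-ne^{-p/(32h)}\ge1-ne^{-u}$.

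Take $C_2\ge34C_3$, and let $d$ be a vector of length $17C_3s$ in the range of $Q$. Then $|d_j|\le\sqrt h\|d\|\le\tau/2$. For $j\in J$ the loss is therefore quadratic between $Qa$ and $Qa+d$, and
\[
F(Qa+d)-F(Qa)\ge-C_3s\|d\|+\|d\|^2/16>0.
\]
By convexity, $\|\hat a-Qa\|\le17C_3s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
Find a matrix $X$ that lies within the stated distances of the given matrix and vectors. This is a convex problem, and $A$ is a solution. Put $E=X-A$ and $\eta=2\lambda$. Then $E$ has norm at most $\eta$, rows of length at most $\alpha\eta$, and columns of length at most $\beta\eta$. Output $\hat A=X_{>2\eta}$, so that $\|\hat A-A\|\le3\eta$. A related estimate for spectral truncation appears in \cite{CLY}.

Let $\Theta$ be the pseudoinverse of $\hat A$. Then $\hat A=X\Theta X$ and $\|\Theta\|\le1/(2\eta)$, and both $X\Theta$ and $\Theta X$ are orthogonal projections. Fix $i,j$, and put $f=UU^Te_i$ and $g=VV^Te_j$. These have lengths at most $\alpha$ and $\beta$, and $f^TA=e_i^TA$, $Ag=Ae_j$. Hence
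\[
e_i^TX=f^TX+x^T,\qquad Xe_j=Xg+y,
\]
where $x=E^T(e_i-f)$ and $y=E(e_j-g)$ have lengths at most $2\alpha\eta$ and $2\beta\eta$. It follows that
\begin{align*}
e_i^T(\hat A-A)&=f^T(\hat A-A)+x^T\Theta X,\\
(\hat A-A)_{ij}&=f^T(\hat A-A)g+f^TX\Theta y+x^T\Theta Xg+x^T\Theta y.
\end{align*}
These are bounded by $5\alpha\eta$ and $9\alpha\beta\eta$, respectively. Columns are treated like rows.
\end{proof}

\end{document}
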